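\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\qdif}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\qbra}[1]{[\![#1]\!]}

\title{A short proof of the decomposition of the regular representation of quantum $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
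We give a short proof of De Commer's decomposition of the regular representation of quantum $SL(2,\R)$ into principal and discrete series. Each cyclic summand is read off from the distribution of one element of the Podle\'s sphere, and the type of this distribution from one generating function. The proof is uniform in the parameter $t=q^a-q^{-a}$. It shows that the two extra summands in the original statement for $4a$ an odd integer do not occur.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Quantum $SL(2,\R)$} was introduced by De Commer and Dzokou Talla \cite{DCDT24a} as the Drinfeld double of two coideals. One is a Podle\'s sphere $\mcO_q(S_t^2)$ \cite{Pod87}, which plays the role of the factor $AN$ in the Iwasawa decomposition. The other is generated by a twisted primitive element of Koornwinder \cite{Koo93}, and plays the role of $SO(2)$. The irreducible representations were classified in \cite{DCDT24a}, and a regular representation was constructed in \cite{DCDT24b}. De Commer then showed \cite[Theorem 5.13]{DeC24b} that the regular representation is an infinite multiple of the sum of the principal series, the discrete series and the exceptional discrete series. This determines the spectrum of the reduced C$^*$-algebra, which is the subject of the recent work \cite{GE26} on the Mackey analogy.

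The proof in \cite{DeC24b}, the only one known to us, computes the Casimir operator on the whole representation space. For this it localises the Podle\'s sphere, relates the localisation to a family of twisted forms of $U_q(\mathfrak{su}(2))$, and builds a second model for the action of a Heisenberg double. The spectrum is taken from the orthogonality relations for the Al-Salam--Chihara polynomials \cite{AI84}. The constituents are then identified through an abstract disintegration and the branching rules for restriction to $\mcO_q(S_t^2)$.

We need none of these steps. As in \cite{DeC24b}, we split the regular representation into summands $\pi_c$, one for each weight $c$. But we only apply the Casimir element to the cyclic vector of $\pi_c$, where it acts as an element $A_c$ of the Podle\'s sphere. A dimension count shows that the distribution $\mu_c$ of $A_c$ in the Haar state determines $\pi_c$, and it lets us write down the decomposing unitary. The fibre at $\lambda$ is simply the irreducible representation with Casimir value $\lambda$ which has $c$ as a weight. Only the measure class of $\mu_c$ matters, and we determine it from scratch.

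There is one point where our result differs from \cite{DeC24b}. For $t=q^a-q^{-a}$ with $4a$ an odd integer, it is asserted there that two further representations $\mcE_1^{\pm}$ occur. This clause is incorrect: the formula given there for the other values of $a$ holds for \emph{all} $a$. We prove this in Theorem \ref{TheoMain}, and locate the discrepancy in Remark \ref{RemCorrection}.

The ingredients have a history. Reducing a Plancherel problem to a commutative algebra of spherical functions is classical \cite{God52}. The element $A_c$ and the identities \eqref{EqShift} and \eqref{EqAc} below come from \cite{DCDT24a}. Up to a rescaling, $A_c$ is the generator of Koornwinder's algebra of spherical elements \cite{Koo93}, and Koelink and Verding \cite{KV96} studied its distribution through the same Jacobi matrices which appear here and in \cite{DeC24b}. Our analysis of these matrices combines the generating function method of \cite{AI84} with a weak convergence argument going back to Nevai \cite{Nev79}, see also \cite{Sim09}. What we add is the direct passage from $\mu_c$ to $\pi_c$, the resulting short proof, and the correction above.

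The \emph{first section} collects the definitions and the known facts that we use. The \emph{second section} reduces the problem to the measures $\mu_c$, and the \emph{third section} finds their measure class. The theorem follows in the \emph{fourth section}. We close with a brief outlook.

\medskip
\emph{Conventions}

We fix $0<q<1$ and $a\in\R$, and write $\N=\{0,1,2,\ldots\}$. For $x\in\R$ we put
\[
\qbra{x}=q^x-q^{-x},\qquad [x]=\qbra{x}/\qbra{1},\qquad \qdif{x}=q^x+q^{-x},
\]
and we set $t=\qbra{a}$. We write $(x)_p=\prod_{j=0}^{p-1}(1-xq^{2j})$ for $p\in\N\cup\{\infty\}$. Two measures are \emph{equivalent} if they have the same null sets.

Direct integrals are as in \cite[Part II]{Dix81}. Up to unitary equivalence, a direct integral of representations over a Borel subset of $\R$ depends only on the class of the measure and on the equivalence classes of the fibres \cite[Section 8.2]{Dix77}.

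\section{Preliminaries}

\subsection{The Podle\'s sphere}

Let $E,F,K^{\pm1}$ be the usual generators of $U_q(\mathfrak{su}(2))$, with $K^*=K$ and $E^*=FK$, and let $V_\ell$ be its representation of spin $\ell$. The Podle\'s sphere $B=\mcO_q(S_t^2)\subseteq\mcO_q(SU(2))$ is the unital $*$-algebra generated by $X$, $Y=X^*$ and $Z=Z^*$ with
\[
XZ=q^2ZX,\qquad XY=1-qtZ-q^2Z^2,\qquad YX=1-q^{-1}tZ-q^{-2}Z^2.
\]
It is a $U_q(\mathfrak{su}(2))$-module algebra under infinitesimal right translation $\rhd$, and by \cite{Pod87}
\begin{equation}\label{EqSpins}
B\cong V_0\oplus V_1\oplus V_2\oplus\cdots,\qquad \mathrm{span}\{1,X,Y,Z\}\cong V_0\oplus V_1.
\end{equation}
It has two $*$-representations $\pi_\pm$ on $l^2(\N)$, given by
\begin{equation}\label{EqPodRep}
\pi_\pm(Z)e_p=\pm q^{2p+1\mp a}e_p,\qquad \pi_\pm(X)e_p=r_p^\pm e_{p-1},\qquad \pi_\pm(Y)e_p=r^\pm_{p+1}e_{p+1},
\end{equation}
where $r_p^\pm=\sqrt{(1-q^{2p})(1+q^{2p\mp2a})}$. The Haar state $\Phi$ is faithful, and on $B$ it is given by
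\begin{equation}\label{EqHaar}
\Phi(b)=\sum_\pm\sum_{p\in\N}m_p^\pm\langle e_p,\pi_\pm(b)e_p\rangle,\qquad m_p^\pm=\frac{q^{-1}-q}{\qdif{a}}\,q^{2p+1\mp a}>0,
\end{equation}
see \cite{NM90} and \cite[Proposition 2.4]{DeC12}.

\subsection{Quantum $SL(2,\R)$ and its representations}

For $c\in\R$, consider the self-adjoint element
\[
h_c=iq^{-1/2}(E-FK)+[c]K\in U_q(\mathfrak{su}(2)),
\]
which is denoted $iB_{\qbra{c}}$ in \cite{DCDT24a,DeC24b}. The $*$-algebra $U_q(\mathfrak{sl}(2,\R)_t)$ is generated by $B$ and $h_a$, subject to
\begin{equation}\label{EqCross}
h_ab=h_a\rhd b+(K\rhd b)(h_a-[a]),\qquad b\in B.
\end{equation}
Its \emph{Casimir element}
\[
\Omega=iq^{-1}X+(q-q^{-1})Zh_a-iqY
\]
is central and self-adjoint \cite[Section 2]{DCDT24a}.

The convolution algebra $\mcU_q(SL(2,\R)_t)$ is spanned by the products $bp_c$, where $b\in B$, $c\in a+\Z$, and $p_c$ is the spectral projection of $h_a$ at $[c]$. By a \emph{representation} we mean a non-degenerate $*$-representation of it on a Hilbert space $\mcH$. Then $B$ acts boundedly on $\mcH=\bigoplus_c p_c\mcH$, and the algebraic sum of the $p_c\mcH$ is a $U_q(\mathfrak{sl}(2,\R)_t)$-module in which $h_a$ acts on $p_c\mcH$ as $[c]$. Vectors in $p_c\mcH$ are said to have \emph{weight} $c$, and $c$ is a \emph{weight of} $\mcH$ if $p_c\mcH\neq0$.

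The classification in \cite[Section 3]{DCDT24a} contains the following irreducible representations, which we label as in \cite{DeC24b}. We use only that they exist.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{representation}&\text{value of }\Omega&\text{weights }c\\ \hline
\mcL_\lambda^+,\quad -2<\lambda<2&\lambda&c-a\in2\Z\\
\mcL_\lambda^-,\quad -2<\lambda<2&\lambda&c-a\in1+2\Z\\
\mcD_n^\pm,\quad n\geq1&\qdif{n-1}&\pm(c-a)\in n+2\N\\
\mcE_n^\pm,\quad n\geq1&-\qdif{x_n^\pm}&\pm(c+a)\in x_n^\pm+1+2\N
\end{array}
\]
Here $n$ is an integer and
\[
x_n^\pm=\pm2a+\lfloor\mp2a\rfloor+n-1\in(n-2,n-1].
\]
Thus $x_2^\pm,x_3^\pm,\ldots$ are exactly the strictly positive elements of $\pm2a+\Z$. The $\mcL_\lambda^\pm$ form the \emph{principal series}. For $n\geq2$, the $\mcD_n^\pm$ and $\mcE_n^\pm$ form the \emph{discrete} and the \emph{exceptional discrete series}. We write
\[
\Sigma=\{\mcD_n^+,\mcD_n^-,\mcE_n^+,\mcE_n^-\mid n\geq2\}.
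\]

\subsection{The regular representation}

The regular representation $\pi_{\reg}$ \cite{DCDT24b}, \cite[Definition 3.1]{DeC24b} acts on
\[
L^2_q(SL(2,\R)_t)=L^2(B,\Phi)\otimes l^2(a+\Z).
\]
The algebra $B$ acts by left multiplication on the first factor, and $v_c=1\otimes e_c$ has weight $c$. Since $\mcU_q(SL(2,\R)_t)v_c=Bv_c$, each subspace $L^2(B,\Phi)\otimes e_c$ carries a subrepresentation $\pi_c$, and
\begin{equation}\label{EqSplit}
\pi_{\reg}=\bigoplus_{c\in a+\Z}\pi_c,\qquad \langle v_c,bv_c\rangle=\Phi(b).
\end{equation}

\section{Reduction to a measure on the real line}

Fix $c\in a+\Z$, and put
\[
A_c=iq^{-1}X+\qbra{c}Z-iqY\in B.
\]
Let $v$ be a vector of weight $c$ in any representation. As $h_c=h_a+([c]-[a])K$, relation \eqref{EqCross} gives
\begin{equation}\label{EqShift}
h_abv=(h_c\rhd b)v,\qquad b\in B.
\end{equation}
Moreover $\Omega v=A_cv$, and this vector again has weight $c$ because $\Omega$ is central. Hence
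\begin{equation}\label{EqAc}
A_c^kv=\Omega^kv,\qquad k\in\N.
\end{equation}

\begin{Lem}\label{LemSpherical}
Each $b\in B$ is a finite sum $b=\sum_{d\in\R}b_d$ with $h_c\rhd b_d=[d]b_d$, and $b_c=P_b(A_c)$ for a polynomial $P_b$. For any vector $v$ of weight $c$ in any representation,
\begin{equation}\label{EqSpherical}
p_dbv=b_dv\quad(d\in a+\Z),\qquad \langle v,bv\rangle=\langle v,P_b(A_c)v\rangle.
\end{equation}
\end{Lem}

\begin{proof}
In an orthonormal $K$-eigenbasis of $V_\ell$, the operator $h_c$ is self-adjoint and tridiagonal with non-zero off-diagonal entries. So it is diagonalisable with simple real eigenvalues, and \eqref{EqSpins} gives the decomposition of $b$.

Let $B_n\subseteq B$ be the span of the products of at most $n$ generators. It is a quotient of $(V_0\oplus V_1)^{\otimes n}$, so it contains only spins $\ell\leq n$, each at most once by \eqref{EqSpins}. The $[c]$-eigenspace of $h_c$ in $B_n$ therefore has dimension at most $n+1$.

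This eigenspace contains $1,A_c,\ldots,A_c^n$. Indeed, $A_c^kv_c$ has weight $c$ by \eqref{EqAc}, so we can apply \eqref{EqShift} and the injectivity of $b\mapsto bv_c$. These $n+1$ elements are linearly independent, since by \eqref{EqPodRep} the last non-zero coordinate of $\pi_+(A_c^k)e_0$ is the one at $e_k$. Hence they span the eigenspace, and $b_c$ is a polynomial in $A_c$.

Finally, \eqref{EqShift} gives $h_ab_dv=[d]b_dv$, which implies \eqref{EqSpherical}.
\end{proof}

\begin{Prop}\label{PropReduction}
Let $\mu$ be a probability measure, carried by a bounded Borel set $\Lambda\subseteq\R$, such that $\Phi(P(A_c))=\int P\rd\mu$ for all polynomials $P$. For each $\lambda\in\Lambda$, let $\mcH_\lambda$ be an irreducible representation which has $c$ as a weight and in which $\Omega$ takes the value $\lambda$. Then
\[
\pi_c\cong\int_\Lambda^\oplus\mcH_\lambda\rd\mu(\lambda).
\]
\end{Prop}

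\begin{proof}
Choose unit vectors $\xi_\lambda\in\mcH_\lambda$ of weight $c$. By irreducibility, $B\xi_\lambda$ is dense in $\mcH_\lambda$. By \eqref{EqAc} and \eqref{EqSpherical},
\begin{equation}\label{EqInversion}
\langle\xi_\lambda,b\xi_\lambda\rangle=P_b(\lambda),\qquad \Phi(b)=\Phi(P_b(A_c))=\int_\Lambda\langle\xi_\lambda,b\xi_\lambda\rangle\rd\mu(\lambda).
\end{equation}
In particular the sections $\lambda\mapsto b\xi_\lambda$ have polynomial inner products. As $B$ has countable dimension, they make $(\mcH_\lambda)_\lambda$ into a measurable field of Hilbert spaces \cite[II.1.4]{Dix81}. These sections are preserved by $B$ and, by \eqref{EqSpherical}, by the $p_d$. So we have a measurable field of representations.

Applying \eqref{EqInversion} to $b^*b$, we see that
\[
W\colon bv_c\mapsto(b\xi_\lambda)_\lambda
\]
extends to an isometry. It intertwines $B$, and by \eqref{EqSpherical} also the $p_d$.

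Suppose that $\eta$ is orthogonal to the range of $W$. Testing against $W(bA_c^kv_c)=(\lambda^kb\xi_\lambda)_\lambda$ gives
\[
\int_\Lambda\lambda^k\langle\eta_\lambda,b\xi_\lambda\rangle\rd\mu(\lambda)=0,\qquad k\in\N.
\]
As $\Lambda$ is bounded, $\langle\eta_\lambda,b\xi_\lambda\rangle=0$ almost everywhere. Letting $b$ run through a basis of $B$, we get $\eta=0$. So $W$ is unitary.
\end{proof}

\section{The distribution of $A_c$}

\subsection{A Jacobi matrix}

For real $\alpha,\beta$ with $\alpha\beta<0$, let $J=J(\alpha,\beta)$ be the bounded self-adjoint operator on $l^2(\N)$ given by
\[
Je_p=r_{p+1}e_{p+1}+(\alpha+\beta)q^{2p}e_p+r_pe_{p-1},\qquad r_p=\sqrt{(1-q^{2p})(1-\alpha\beta q^{2p-2})}.
\]
Let $\nu$ be its spectral measure at $e_0$. We have $e_p=u_p(J)e_0$ for real polynomials $u_p$ with $u_0=1$, so the spectral measure at $e_p$ is $u_p^2\rd\nu$. A real number $\lambda$ is an atom of $\nu$ if and only if it is an eigenvalue of $J$, that is, if and only if $(u_p(\lambda))_p\in l^2(\N)$.

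The following lemma is contained in \cite{AI84}. We give a direct proof.

\begin{Lem}\label{LemJacobi}
The measure $\nu$ is equivalent to the sum of Lebesgue measure on $(-2,2)$ and point masses at the finitely many points $y+y^{-1}$ with $y\in\alpha q^{2\N}\cup\beta q^{2\N}$ and $|y|>1$.
\end{Lem}

\begin{proof}
Write $u_p(\lambda)=\kappa_pf_p$, where $\kappa_p=\sqrt{(q^2)_p/(\alpha\beta)_p}$ converges to some $\kappa>0$. The recurrence for the $u_p$ becomes
\[
\lambda f_p=(1-q^{2p+2})f_{p+1}+(\alpha+\beta)q^{2p}f_p+(1-\alpha\beta q^{2p-2})f_{p-1},\qquad f_{-1}=0,\quad f_0=1.
\]
For $G(w)=\sum_pf_pw^p$ this reads $(1-\lambda w+w^2)G(w)=(1-\alpha w)(1-\beta w)G(q^2w)$. Hence
\begin{equation}\label{EqGen}
G(w)=\frac{(\alpha w)_\infty(\beta w)_\infty}{(zw)_\infty(w/z)_\infty},\qquad \lambda=z+z^{-1}.
\end{equation}
The zeros of the numerator are real, and they are simple since $\alpha\beta<0$.

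\emph{Outside $(-2,2)$.} The operator $J$ is a compact perturbation of the sum of the shift and its adjoint, so its essential spectrum is $[-2,2]$. Thus $\nu$ is purely atomic outside $(-2,2)$, and we have to find the eigenvalues $\lambda=z+z^{-1}$ with $z$ real and $0<|z|\leq1$.

If $(f_p)_p\in l^2(\N)$, then $G$ is holomorphic for $|w|<1$ and is $o((1-|w|)^{-1})$ as $|w|\uparrow1$. So $G$ has no pole at $w=z$. This excludes $z=\pm1$, where the denominator has a double zero. For $|z|<1$ it forces the numerator to vanish at $z$, which means that $z^{-1}\in\alpha q^{2\N}\cup\beta q^{2\N}$.

Conversely, if $|z|<1$ and $z^{-1}$ is of this form, then $(w/z)_\infty$ cancels against factors of the numerator. So $G$ is holomorphic for $|w|<|z|^{-1}$, and $f_p$ decays exponentially.

\emph{Inside $(-2,2)$.} Let $z=e^{i\theta}$ with $0<\theta<\pi$. By \eqref{EqGen}, the function
\[
G(w)-\frac{C}{1-zw}-\frac{\bar C}{1-\bar zw},\qquad C=C(\lambda)=\frac{(\alpha\bar z)_\infty(\beta\bar z)_\infty}{(q^2)_\infty(\bar z^2)_\infty},
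\]
is holomorphic for $|w|<q^{-2}$. Here $C$ is continuous and nowhere zero on $(-2,2)$. Cauchy's estimate on the circle $|w|=q^{-1}$ gives $f_p=Cz^p+\bar C\bar z^p+O(q^p)$, locally uniformly in $\lambda$. Squaring and averaging, we obtain
\begin{equation}\label{EqMean}
\frac1N\sum_{p<N}u_p(\lambda)^2\longrightarrow2\kappa^2|C(\lambda)|^2\qquad\text{locally uniformly on }(-2,2).
\end{equation}

On the other hand, as $p\to\infty$ the entries of $J$ tend to those of the operator $e_p\mapsto e_{p+1}+e_{p-1}$ on $l^2(\Z)$, whose Fourier transform is multiplication by $2\cos\theta$. Therefore
\[
\int\varphi\,u_p^2\rd\nu=\langle e_p,\varphi(J)e_p\rangle\longrightarrow\frac1\pi\int_0^\pi\varphi(2\cos\theta)\rd\theta
\]
for all polynomials $\varphi$, and hence for all continuous $\varphi$. Take $\varphi$ with compact support in $(-2,2)$, average over $p<N$, and use \eqref{EqMean}. This gives
\[
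2\kappa^2|C(\lambda)|^2\rd\nu(\lambda)=\frac{\mathrm{d}\lambda}{\pi\sqrt{4-\lambda^2}}\qquad\text{on }(-2,2),
\]
so $\nu$ is equivalent to Lebesgue measure there.
\end{proof}

\subsection{The measures $\mu_c$}

For $c\in a+\Z$, consider the finite set
\[
\Gamma_c=\bigl\{\qdif{x}\ \big|\ x>0,\ |c-a|\in x+1+2\N\bigr\}\ \cup\ \bigl\{-\qdif{x}\ \big|\ x>0,\ |c+a|\in x+1+2\N\bigr\}.
\]

\begin{Prop}\label{PropMeasure}
There is a probability measure $\mu_c$ with $\Phi(P(A_c))=\int P\rd\mu_c$ for all polynomials $P$, which is equivalent to the sum of Lebesgue measure on $(-2,2)$ and counting measure on $\Gamma_c$.
\end{Prop}

\begin{proof}
By \eqref{EqPodRep}, the matrix of $\pi_\pm(A_c)$ in the basis $(-iq)^pe_p$ of the finitely supported sequences is
\[
J(\alpha_\pm,\beta_\pm),\qquad \alpha_\pm=q^{1\mp(a-c)},\quad\beta_\pm=-q^{1\mp(a+c)}.
\]
Let $\nu_\pm$ and $u_p^\pm$ be the associated measure and polynomials. Rescaling a basis does not change diagonal matrix entries, so $\langle e_p,\pi_\pm(P(A_c))e_p\rangle=\int P\,(u_p^\pm)^2\rd\nu_\pm$. By \eqref{EqHaar}, we can take
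\[
\mathrm{d}\mu_c=\sum_\pm\sum_{p\in\N}m_p^\pm(u_p^\pm)^2\rd\nu_\pm.
\]
As $u_0^\pm=1$, this measure is equivalent to $\nu_++\nu_-$. Now apply Lemma \ref{LemJacobi}. We have $\alpha_\pm q^{2k}=q^{-x}$ with $x=\pm(a-c)-1-2k$, and $\beta_\pm q^{2k}=-q^{-x}$ with $x=\pm(a+c)-1-2k$. These have modulus larger than $1$ exactly when $x>0$, so the set of atoms is $\Gamma_c$.
\end{proof}

\section{Decomposition of the regular representation}

\begin{Theorem}\label{TheoMain}
Let $t=\qbra{a}$, with $a\in\R$ arbitrary. For $c\in a+\Z$, put $\epsilon=+$ if $c-a$ is even and $\epsilon=-$ if $c-a$ is odd. Then
\begin{equation}\label{EqPic}
\pi_c\cong\int_{[-2,2]}^\oplus\mcL_\lambda^\epsilon\rd\lambda\ \oplus\bigoplus_{\substack{\sigma\in\Sigma\\ c\text{ a weight of }\sigma}}\sigma.
\end{equation}
Consequently,
\begin{equation}\label{EqMain}
L^2_q(SL(2,\R)_t)\cong\bigoplus_\N\left(\bigoplus_\pm\int_{[-2,2]}^\oplus\mcL_\lambda^\pm\rd\lambda\ \oplus\ \bigoplus_{n\geq2}\bigl(\mcD_n^+\oplus\mcD_n^-\oplus\mcE_n^+\oplus\mcE_n^-\bigr)\right).
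\end{equation}
\end{Theorem}

\begin{proof}
Compare the definition of $\Gamma_c$ with the table in Section 1.2.
\begin{itemize}
\item For a point $\qdif{x}\in\Gamma_c$ with $x>0$, let $\pm$ be the sign of $c-a$. Then $x=n-1$ for a unique integer $n\geq2$, and the condition on $x$ says that $c$ is a weight of $\mcD_n^\pm$.
\item For a point $-\qdif{x}\in\Gamma_c$ with $x>0$, let $\pm$ be the sign of $c+a$. Then $x\in\pm2a+\Z$, so $x=x_n^\pm$ for a unique $n\geq2$, and the condition on $x$ says that $c$ is a weight of $\mcE_n^\pm$.
\end{itemize}
Conversely, each $\sigma\in\Sigma$ with $c$ as a weight arises in this way from its Casimir value. So the value of $\Omega$ gives a bijection from the set of these $\sigma$ onto $\Gamma_c$.

For $\lambda\in\Gamma_c$ let $\mcH_\lambda$ be the corresponding $\sigma$, and for $\lambda\in(-2,2)$ let $\mcH_\lambda=\mcL_\lambda^\epsilon$. Propositions \ref{PropReduction} and \ref{PropMeasure} then give \eqref{EqPic}. Each parity occurs for infinitely many $c$, and each $\sigma\in\Sigma$ has infinitely many weights. Summing over $c$ as in \eqref{EqSplit} gives \eqref{EqMain}.
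\end{proof}

\begin{Rem}\label{RemCorrection}
If $4a$ is not an odd integer, \eqref{EqMain} is the statement of \cite[Theorem 5.13]{DeC24b}. If $4a$ is an odd integer, that theorem adds the summands $\mcE_1^\pm$. We check that this is incompatible with \eqref{EqMain}.

In this case $x_1^\pm=-\frac12$ and $x_2^\pm=\frac12$, so $\mcE_1^\pm$ has Casimir value $-\qdif{1/2}<-2$. It admits no non-zero intertwiner into the direct integrals in \eqref{EqMain}, on whose weight spaces $\Omega$ has norm at most $2$. The only members of $\Sigma$ with this Casimir value are $\mcE_2^+$ and $\mcE_2^-$, and neither has the same set of weights as $\mcE_1^\pm$. Hence $\mcE_1^\pm$ is not a subrepresentation of $\pi_{\reg}$.

The discrepancy arises in the final count in \cite{DeC24b}. There the Casimir value of $\mcE_{n'}^\pm$ is matched with an eigenvalue in $\pi_c$, but the parity of the weights is not imposed. The extra solutions found for $n'=1$ have the wrong parity: they are the solutions for $n'=2$, counted a second time.
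\end{Rem}

\section{Outlook}

We did not need the weights of the measures $\mu_c$, but they are known. Replacing $A_c$ by $i(X-Y)+\qbra{c}Z$ only rescales the basis in the proof of Proposition \ref{PropMeasure}, and so does not change $\mu_c$. The latter element is Koornwinder's $2\rho_{-a,-c}$, in the notation of \cite[Section 6]{KV96}. By \cite[Theorem 5.3]{Koo93}, $\mu_c$ is therefore the normalised Askey--Wilson measure in the variable $\lambda/2$, with base $q^2$ and parameters
\[
q^{1+a-c},\qquad q^{1-a+c},\qquad -q^{1+a+c},\qquad -q^{1-a-c}.
\]
With this, \eqref{EqInversion} becomes an explicit inversion formula at each weight $c$. This bears on the question about a Plancherel formula raised at the end of \cite{DeC24b}.

The reduction in Section 2 rests on the fact that the eigenvalues of $h_c$ in each $V_\ell$ are simple. It would be interesting to know how far it extends to the quantized real semisimple groups of higher rank constructed in \cite{DeC24a}, where the analogous multiplicity one property fails in general.

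\begin{thebibliography}{DCDT24b}

\bibitem[AI84]{AI84} R. Askey and M. Ismail, \emph{Recurrence relations, continued fractions and orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{49} (1984), no. 300.

\bibitem[DeC12]{DeC12} K. De Commer, \emph{Equivariant Morita equivalences between Podle\'s spheres}, Banach Center Publ. \textbf{98} (2012), 85--105.

\bibitem[DeC24a]{DeC24a} K. De Commer, \emph{Quantization of semisimple real Lie groups}, Arch. Math. (Brno) \textbf{60} (2024), 285--310.

\bibitem[DeC24b]{DeC24b} K. De Commer, \emph{Induction for representations of coideal doubles, with an application to quantum $SL(2,\R)$}, arXiv preprint, first posted September 2024.

\bibitem[DCDT24a]{DCDT24a} K. De Commer and J. R. Dzokou Talla, \emph{Quantum $SL(2,\R)$ and its irreducible representations}, J. Operator Theory \textbf{91} (2024), no. 2, 443--470.

\bibitem[DCDT24b]{DCDT24b} K. De Commer and J. R. Dzokou Talla, \emph{Invariant integrals on coideals and their Drinfeld doubles}, Int. Math. Res. Not. (2024), arXiv:2112.07476.

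\bibitem[Dix77]{Dix77} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.

\bibitem[Dix81]{Dix81} J. Dixmier, \emph{Von Neumann algebras}, North-Holland, 1981.

\bibitem[GE26]{GE26} Y. Gaudillot-Estrada, \emph{The smallest quantum Mackey deformation}, arXiv:2602.23222.

\bibitem[God52]{God52} R. Godement, \emph{A theory of spherical functions. I}, Trans. Amer. Math. Soc. \textbf{73} (1952), 496--556.

\bibitem[KV96]{KV96} H. T. Koelink and J. Verding, \emph{Spectral analysis and the Haar functional on the quantum $SU(2)$ group}, Comm. Math. Phys. \textbf{177} (1996), 399--415.

\bibitem[Koo93]{Koo93} T. H. Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993), 795--813.

\bibitem[Nev79]{Nev79} P. Nevai, \emph{Orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 213.

\bibitem[NM90]{NM90} M. Noumi and K. Mimachi, \emph{Quantum $2$-spheres and big $q$-Jacobi polynomials}, Comm. Math. Phys. \textbf{128} (1990), 521--531.

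\bibitem[Pod87]{Pod87} P. Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987), 193--202.

\bibitem[Sim09]{Sim09} B. Simon, \emph{Weak convergence of CD kernels and applications}, Duke Math. J. \textbf{146} (2009), 305--330.

\end{thebibliography}

\end{document}
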